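# Universal limits on the disorder dependence of electron dephasing in three-dimensional metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In highly disordered metals, the saturated dephasing time has been found to vary with the diffusion constant as $\tau_0\sim D^{-\alpha}$, with $\alpha\gtrsim1$. We determine the range of exponents that weak-localization theory permits. For any stationary environment of classical electromagnetic fields and local phase breaking, we prove that the asymptotic exponent obeys $|\alpha|\le1$. The noise may have any strength, range, memory and statistics, and both end points are attained. As $D\to0$, either the dephasing length vanishes or $\alpha$ is exactly 1. We obtain the exact coefficient of the $1/D$ law for a broad class of noise. Over a finite range of $D$, the effective exponent can exceed 1. For short-range noise we find the optimal comparison constant, which keeps this exponent below 1.21 over two decades.

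---

Why the electron dephasing time often saturates at low temperatures has been debated for three decades [1]. In weakly disordered wires, dilute magnetic impurities account for many of the observations [2]. Highly disordered metals show a regularity that is harder to explain. In more than 40 three-dimensional samples, Lin and Kao [3] found $\tau_0\sim D^{-\alpha}$ for $D$ from 0.1 to 10 cm²/s, with $\alpha$ near or somewhat above 1. They took this as a sign of a universal, intrinsic effect. A later survey of AuPd and AgPd found the same trend, with $\sqrt{D\tau_0}\approx90$ nm [4]. Theories have been based on particular mechanisms, notably tunneling defects [5] and Coulomb interaction in granular arrays [6]. To our knowledge, no general restriction on $\alpha$ has been established.

In this work we leave the mechanism unspecified and ask how fast $\tau_0$ can vary when $D$ changes in a given environment. We show that the observed exponent is the largest one possible, and that it is realized without fine tuning. We also show how a value slightly above 1 can arise, and by how much. All results are nonperturbative in the noise.

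We use the standard path representation of the Cooperon [7,8]. An *environment* consists of potentials $\mathbf a=e\mathbf A/\hbar$ and $v=eV/\hbar$, and a local phase-breaking rate $\gamma\ge0$. These are random functions of position and time whose joint law is invariant under space and time translations and does not depend on $D$. We take them to be smooth, with nonrandom bounds on the fields and on each derivative. For two times $t_1,t_2$, let $P(t_1,t_2)$ denote the fields

$$
\begin{aligned}
\mathbf b(\mathbf r,u)&=\mathbf a(\mathbf r,t_1+u)+\mathbf a(\mathbf r,t_2-u),\\
w(\mathbf r,u)&=v(\mathbf r,t_1+u)-v(\mathbf r,t_2-u),\\
g(\mathbf r,u)&=\tfrac12[\gamma(\mathbf r,t_1+u)+\gamma(\mathbf r,t_2-u)].
\end{aligned}
$$

They give a path $\mathbf x(u)$ the weight

$$
W[\mathbf x]=\exp\int\big(i\,\mathbf b\circ d\mathbf x-i\,w\,du-g\,du\big),\tag{1}
$$

where $\circ$ denotes the Stratonovich integral. For $P(0,0)$ and a Brownian loop on $-t/2\le u\le t/2$, this is the interference factor between the loop and its time reverse. The loss of coherence is $\varepsilon_D(t)=1-\langle W\rangle$, where brackets average over fields and paths.

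The weak-localization correction is $-(2e^2D/\pi\hbar)\int(4\pi Dt)^{-3/2}[1-\varepsilon_D(t)]\,dt$. Its dephasing-dependent part has the usual form $e^2/(2\pi^2\hbar\sqrt{D\tau_0})$ if we define

$$
\tau_0(D)^{-1/2}=\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}\,\varepsilon_D(t)\,dt .\tag{2}
$$

For the exponential decay assumed in magnetoresistance fits, $\varepsilon_D=1-e^{-t/\tau}$, Eq. (2) gives $\tau_0=\tau$.

Our central result is the following comparison.

**(I)** *For every environment and all $D,D',t>0$, with $N=D/D'+D'/D$,*

$$
\varepsilon_{D'}\!\left(\frac{t}{24N}\right)\le400\,\varepsilon_D(t),
\qquad
\tau_0(D')\ge\frac{\tau_0(D)}{CN},\tag{3}
$$

*where $C=4\times10^6$.*

The second inequality follows by inserting the first into Eq. (2). To prove the first, we write the loss at $D$ as a dissipated energy. We use that energy to bound the loss at $D'$ in short time windows, and then combine three windows into one loop.

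Let $G_s$ be the normalized Gaussian with variance $s$ per component. For a time interval $J$, let $m(\mathbf r',\mathbf r)$ be the mean of $W$ over Brownian bridges from $\mathbf r'$ to $\mathbf r$, at fixed fields. Define

$$
E_D(J)=\Big\langle\int G_{D|J|}(\mathbf r)\,[1-|m(0,\mathbf r)|^2]\,d\mathbf r\Big\rangle=\langle1-\mathrm{Re}\,z\rangle .\tag{4}
$$

Here $z=W[\mathbf x]W[\mathbf x']^*$, and $\mathbf x,\mathbf x'$ are independent bridges with a common displacement drawn from $G_{D|J|}$.

Put $\eta=t/2$. The two halves of a loop form such a pair of bridges, because $G_{2D\eta}^2\propto G_{D\eta}$. For $P(0,0)$, the fields $\mathbf b$ and $g$ are even in $u$ and $w$ is odd. Reversing the first half of the loop therefore conjugates its weight, and

$$
\varepsilon\equiv\varepsilon_D(t)=E_D([0,\eta])\in[0,1].
$$

Let $\psi(\mathbf r,u)=m(0,\mathbf r)$ for $P(0,0)$ on $[0,u]$, so that $|\psi|\le1$. Write $\nabla_b=\nabla-i\mathbf b$ and $\mathcal D=\partial_u+iw+g$. By the Feynman–Kac–Itô formula, $G_{2Du}\psi$ is annihilated by $\mathcal D-D\nabla_b^2$. Hence

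$$
\mathcal D\psi=D\nabla_b^2\psi-\frac{\mathbf r}{u}\cdot\nabla_b\psi .\tag{5}
$$

The weight $\rho=G_{s(u)}$, with $s(u)=Du(2-u/\eta)$, satisfies $\partial_u\rho+D\nabla^2\rho+\nabla\cdot(\mathbf r\rho/u)=0$. Multiplying Eq. (5) by $\rho\psi^*$, taking the real part and integrating gives

$$
1-\int\rho|\psi|^2=2\int_0^u q\,du',
\qquad
q=\int\rho\,\big(D|\nabla_b\psi|^2+g|\psi|^2\big).\tag{6}
$$

Unmarked integrals are over space. Integration by parts is legitimate here and below, since the weights are Gaussian and derivatives of the path averages grow at most polynomially. As $s(\eta)=D\eta$, we have

$$
2\int_0^\eta\langle q\rangle\,du=\varepsilon .\tag{7}
$$

Next take $h=\eta/(24N)$ and a window $J=[u_0,u_0+h]$ with $0.3\eta\le u_0\le0.9\eta$. On $J$, let $\psi'$ solve $\mathcal D\psi'=D'\nabla_b^2\psi'$, with $\psi'=\psi$ at $u_0$. Put $S=D\eta$ and introduce a second weight,

$$
\mu=G_{s'(u)},\qquad s'(u)=S/4+2D'(u_0+h-u),
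$$

which obeys $\partial_u\mu=-D'\nabla^2\mu$. On $J$ we have $S/2\le s\le S$ and $S/4\le s'\le S/3$. Thus $\mu\le8e^{-r^2/2S}\rho$, and

$$
\mu\le8\rho,\qquad r^2\mu\le6S\rho .\tag{8}
$$

The difference $\delta=\psi'-\psi$ satisfies

$$
\mathcal D\delta=D'\nabla_b^2\delta+(D'-D)\nabla_b^2\psi+\frac{\mathbf r}{u}\cdot\nabla_b\psi .
$$

For $y=\int\mu|\delta|^2$, using $\nabla\mu=-\mathbf r\mu/s'$, we obtain

$$
\dot y+2\int\mu\Big[\mathrm{Re}\,(\nabla_b\delta)^*\!\cdot(D'\nabla_b\psi'-D\nabla_b\psi)+g|\delta|^2\Big]
=2k\,\mathrm{Re}\int\mu\,\delta^*\,\mathbf r\cdot\nabla_b\psi ,\tag{9}
$$

where $k=(D'-D)/s'+1/u$. If $D'\ge D$, then $0<k\le4D'/(D\eta)$, and otherwise $|k|\le4/\eta$. In both cases $|k|\le4N/\eta$. By Eq. (8), the right side of Eq. (9) is at most

$$
\frac y{2h}+2hk^2\int\mu r^2|\nabla_b\psi|^2\le\frac y{2h}+8Nq .
$$

On the left side we use $2|\delta|^2\ge|\psi'|^2-2|\psi|^2$ and

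$$
2\,\mathrm{Re}\,(\mathbf p'-\mathbf p)^*\!\cdot(D'\mathbf p'-D\mathbf p)\ge D'|\mathbf p'|^2-ND|\mathbf p|^2 .
$$

The two sides of this last inequality differ by $|D'\mathbf p'-(D+D')\mathbf p|^2/D'$. Let $q'=\int\mu(D'|\nabla_b\psi'|^2+g|\psi'|^2)$. Since $N\ge2$ and $\mu\le8\rho$, Eq. (9) yields

$$
\dot y+q'\le\frac y{2h}+16Nq .
$$

We multiply by $e^{-(u-u_0)/2h}$ and integrate from $y(u_0)=0$. As $16\sqrt e<27$,

$$
\int_Jq'\,du\le27N\int_Jq\,du .\tag{10}
$$

The analogue of Eq. (6) for $\psi'$ is

$$
\int\mu(1-|\psi'|^2)\Big|_{u_0+h}=\int\mu(1-|\psi|^2)\Big|_{u_0}+2\int_Jq'\,du .\tag{11}
$$

By Eqs. (6)–(8), the first term on the right has mean at most $8\varepsilon$. On the left,

$$
\psi'(\mathbf r,u_0+h)=\int G_{2D'h}(\mathbf r-\mathbf r')\,m'(\mathbf r',\mathbf r)\,\psi(\mathbf r',u_0)\,d\mathbf r',
$$

where $m'$ is the bridge mean on $J$ at $D'$. Jensen's inequality gives $|\psi'|^2\le\int G_{2D'h}|m'|^2d\mathbf r'$. By spatial stationarity and $G_{D'h}\le2^{3/2}G_{2D'h}$, the left side of Eq. (11) has mean at least $2^{-3/2}E_{D'}(J)$. Writing $f(u_0)=E_{D'}([u_0,u_0+h])$, we conclude that

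$$
f(u_0)\le2^{3/2}\Big(8\varepsilon+54N\int_J\langle q\rangle\,du\Big).\tag{12}
$$

The quantity we need is $f(0)=\varepsilon_{D'}(2h)$, which Eq. (12) does not cover. We reach it through stationarity in time. The law of $P(t_1,t_2)$ depends only on $t_1-t_2$, so its loss on $[0,h]$ is $f((t_1-t_2)/2)$. For one and the same pair of bridges, let $z,z_1,z_2,z_3$ belong to

$$
P(0,0),\quad P(2u_0,0),\quad P(0,-2u_0),\quad P(2u_0,-2u_0),
$$

respectively. The phases acquired near the auxiliary times $\pm2u_0$ cancel in $z_1z_2z_3^*$. Hence $z_1z_2z_3^*=\lambda z$ with $0<\lambda\le1$. We claim that

$$
1-\mathrm{Re}\,z\le3\sum_{j=1}^3(1-\mathrm{Re}\,z_j).\tag{13}
$$

To see this, first put $z_1z_2z_3^*$ in place of $z$. On the unit circle, the inequality then follows by squaring $|1-z_1z_2z_3^*|\le\sum_j|1-z_j|$. It extends to the unit disk because both sides are real-affine in each $z_j$. This proves Eq. (13) when $\mathrm{Re}\,z\ge0$. If $\mathrm{Re}\,z<0$ and all $\mathrm{Re}\,z_j\ge0$, replace every number by its phase factor. That raises the left side and lowers the right side, reducing the claim to the unit circle. Finally, if some $\mathrm{Re}\,z_j<0$, the right side exceeds 3.

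Averaging Eq. (13) gives $f(0)\le6f(u_0)+3f(2u_0)$. We now average over $0.3\eta\le u_0\le0.45\eta$. By Eq. (7), the integral in Eq. (12) averages to at most $h\varepsilon/(0.3\eta)=\varepsilon/(7.2N)$. For the window at $2u_0$, the bound is half as large. Therefore

$$
f(0)\le2^{3/2}\,[\,6(8+7.5)+3(8+3.75)\,]\,\varepsilon<400\,\varepsilon .
$$

Since $2h=t/(24N)$, this proves (I).

It follows that an environment which dephases at one value of $D$ does so at all values, and we assume this from now on. Equation (16) below gives $\varepsilon_D(t)=O(t)$, so $\tau_0$ is also nonzero. Applying Eq. (3) in both directions, we find for $D\le D'$

$$
D\tau_0(D)\le2C\,D'\tau_0(D'),
\qquad
\frac{\tau_0(D')}{D'}\le2C\,\frac{\tau_0(D)}{D}.\tag{14}
$$

Thus *any power law $\tau_0\sim D^{-\alpha}$, as $D\to0$ or as $D\to\infty$, has $|\alpha|\le1$.*

The first inequality in Eq. (14) gives more. It bounds $D\tau_0$ from above as $D\to0$. It also shows that if $D\tau_0$ stays away from zero along one sequence $D\to0$, then it does so for all $D$. Consequently, *either the dephasing length tends to zero in the dirty limit, or $\tau_0$ lies between two constant multiples of $1/D$ there.*

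The second alternative occurs for a broad class of noise. One can always choose the gauge $v=0$, and the essential condition is that $\mathbf a$ remain bounded and stationary in that gauge. We say that fields *decorrelate* in time (or space) if the moments up to fourth order of the fields and their first derivatives factorize between groups of points whose separation in time (or space) diverges.

**(II)** *If $v=\gamma=0$, then $D\tau_0$ is bounded above and away from zero as $D\to0$. If, in addition, $\mathbf A$ has zero mean and decorrelates in time, then*

$$
\lim_{D\to0}\varepsilon_D(\Lambda/D)=1-e^{-2\langle a^2\rangle\Lambda},
\qquad
\lim_{D\to0}D\tau_0=\frac{\hbar^2}{2e^2\langle A^2\rangle}.\tag{15}
$$

The spatial range and the higher cumulants of the noise drop out.

The proof uses the martingale method familiar from homogenization theory [9]. A loop ending at the origin obeys $d\mathbf x=\sqrt{2D}\,d\mathbf B+\boldsymbol\beta\,du$, where $\mathbf B$ is standard Brownian motion and $\boldsymbol\beta=-\mathbf x/(\eta-u)$. Since $\langle\beta^2\rangle\le6D/(\eta-u)$, Minkowski's inequality gives $\langle(\int|\boldsymbol\beta|\,du)^2\rangle\le24Dt$. The Itô integral of a bounded field $\mathbf c$, independent of the loop, therefore satisfies

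$$
\Big\langle\Big(\int\mathbf c\cdot d\mathbf x\Big)^2\Big\rangle^{1/2}\le7\sqrt{Dt}\,\sup|\mathbf c| .\tag{16}
$$

Now fix $D$ and $t$, and take a uniformly bounded sequence of spatially stationary, zero-mean fields $\mathbf c$. Suppose that the covariances of $\mathbf c$ and of $c^2$, between almost any two points of the loop, tend to zero. Then

$$
D\int\langle c^2\rangle\,du\to F
\quad\text{implies}\quad
\Big\langle e^{\,i\int\mathbf c\cdot d\mathbf x}\Big\rangle\to e^{-F}.\tag{17}
$$

Indeed, dominated convergence shows that $\int\mathbf c\cdot\boldsymbol\beta\,du\to0$ and $Q\equiv D\int c^2du\to F$ in mean square. The remaining part, $M=\sqrt{2D}\int\mathbf c\cdot d\mathbf B$, is a martingale with bounded quadratic variation $2Q$. Hence $\langle e^{iM+Q}\rangle=1$, which gives Eq. (17).

For (II), we rescale time by $D$. The loop then has unit diffusion constant and duration $\Lambda=Dt$. Its phase is

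$$
\theta=\int\mathbf c\cdot d\mathbf x+\int\nabla\!\cdot\mathbf c\,du,
\qquad
\mathbf c=\mathbf a(\mathbf r,u/D)+\mathbf a(\mathbf r,-u/D).
$$

From $\varepsilon\le\min(1,\langle\theta^2\rangle/2)$ and Eq. (16), we get $\varepsilon_D(\Lambda/D)\le\min(1,K\Lambda)$ with $K$ independent of $D$. Equation (2) then bounds $D\tau_0$ from below, and Eq. (14) bounds it from above.

If the field decorrelates in time, the four times $\pm u/D$, $\pm u'/D$ separate for almost all $u,u'$. The divergence term then vanishes in mean square, and Eq. (17) applies with $F=2\langle a^2\rangle\Lambda$. Dominated convergence in Eq. (2) completes the proof of Eq. (15).

The constant $C$ is far too large to constrain data covering only two decades of $D$. For that purpose we turn to noise whose correlation length $\xi$ is much shorter than the dephasing length, with any frequency spectrum. We take $\gamma$ constant and

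$$
\mathbf a=\mathbf a_1(\mathbf r/\xi,t),\qquad v=\xi^{-1}(\nabla^2\chi)(\mathbf r/\xi,t).
$$

Here $\mathbf a_1$ and $\chi$ are stationary, smooth and bounded as before, and jointly decorrelate in space. The field $\mathbf a_1$ has zero mean and zero divergence. This scaling keeps both contributions to dephasing finite as $\xi\to0$. Let $S_a$ and $S_\chi$ be the spectral measures in frequency of $\mathbf a_1$ and $\nabla\chi$ at one point, with total weights $\langle a_1^2\rangle$ and $\langle|\nabla\chi|^2\rangle$. We write $\mathrm{sinc}\,x=(\sin x)/x$.

**(III)** *As $\xi\to0$, $\varepsilon_D(t)\to1-e^{-F_D(t)}$, where*

$$
F_D(t)=\gamma t+2Dt\int(1+\mathrm{sinc}\,\omega t)\,dS_a+\frac{2t}{D}\int(1-\mathrm{sinc}\,\omega t)\,dS_\chi .\tag{18}
$$

*In this limit, with $n=\max(D/D',D'/D)$,*

$$
\varepsilon_{D'}\!\left(\frac t{\kappa n}\right)\le\varepsilon_D(t),
\qquad
\tau_0(D')\ge\frac{\tau_0(D)}{\kappa n},
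\qquad
\kappa=\frac2{1+\min\mathrm{sinc}}\approx2.555 .\tag{19}
$$

*No smaller constant works in the first inequality.*

To prove this, put $X=\xi[\chi(\mathbf r/\xi,u)-\chi(\mathbf r/\xi,-u)]$, so that $w=\nabla^2X$. Itô's formula reads $dX=(\partial_uX+Dw)\,du+\nabla X\cdot d\mathbf x$. Because $X=O(\xi u)$ and $\partial_uX=O(\xi)$, the phase becomes

$$
\theta=\int\mathbf c\cdot d\mathbf x+O(\xi t/D),\qquad\mathbf c=\mathbf b+\nabla X/D .\tag{20}
$$

Stationarity gives $\langle\mathbf b\cdot\nabla X\rangle=-\langle X\,\nabla\!\cdot\mathbf b\rangle=0$. Therefore

$$
\langle c^2\rangle=2\int(1+\cos2\omega u)\,dS_a+\frac2{D^2}\int(1-\cos2\omega u)\,dS_\chi .
$$

Distinct points of the loop decorrelate as $\xi\to0$, so Eq. (17) yields Eq. (18). Equations (16) and (20) give $\varepsilon_D\le\min(1,Kt)$ uniformly for small $\xi$, so $\tau_0$ converges as well.

For $0\le x'\le x$ we have

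$$
1\pm\mathrm{sinc}\,x'\le\kappa\,(1\pm\mathrm{sinc}\,x).\tag{21}
$$

With the upper sign, this follows from the definition of $\kappa$. With the lower sign, it follows from monotonicity for $x\le\pi$. For $x>\pi$, the ratio $(1-\mathrm{sinc}\,x')/(1-\mathrm{sinc}\,x)$ is at most $(\pi+1)/(\pi-1)<\kappa$. Applying Eq. (21) to each term of Eq. (18) gives $F_{D'}(t/\kappa n)\le F_D(t)$, and hence Eq. (19).

For optimality, take $\chi=\gamma=0$ and a monochromatic $\mathbf a_1$, with $\omega t$ at the minimum of sinc. Then $F_D(t)=4Dt\langle a^2\rangle/\kappa$. For any trial constant $\kappa'$, we have $F_{D'}(t/\kappa'n)\to4Dt\langle a^2\rangle/\kappa'$ as $D'\to\infty$. This forces $\kappa'\ge\kappa$ and proves (III).

Equation (20) also shows that $\alpha=-1$ is attained. At fixed $\xi$, with $\mathbf a=\gamma=0$, it combines with Eq. (16) to give $\varepsilon_D\le\min(1,Kt/D)$, with $K$ independent of $D$. Thus $\tau_0/D$ is bounded from below, and Eq. (14) bounds it from above at large $D$.

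We can now address the excess of the measured exponent over 1. Define $\alpha_{\rm eff}=\ln[\tau_0(D)/\tau_0(D')]/\ln(D'/D)$. For short-range noise, Eq. (19) gives

$$
|\alpha_{\rm eff}|\le1+\frac{\ln\kappa}{\ln n}.\tag{22}
$$

The right side is below 1.41, 1.21 and 1.14 for one, two and three decades of $D$. Every term of Eq. (18) is nonnegative, so the upper bound on $\alpha_{\rm eff}$ survives if the dirtier sample has larger $\gamma$, $S_a$ and $S_\chi$.

An excess does occur. Let $\chi=\gamma=0$, and let the normalized time correlation $R(t)$ of $\mathbf a_1$ decrease strictly from 1 to 0. Then

$$
F_D(\Lambda/D)=2\langle a^2\rangle\Lambda\Big[1+\int_0^1R(x\Lambda/D)\,dx\Big]
$$

increases strictly with $D$. Hence $\alpha_{\rm eff}>1$ between *any* two values of $D$, although $D\tau_0$ falls only by a factor of 2 in total. On a fast loop, the two counterpropagating waves meet the same magnetic field, and their phase shifts add. On a slow loop they meet independent fields, and only the variances add.

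The two-decade trend of Ref. [3] thus lies at the edge of what a fixed short-range environment can produce. Reference [4] also quotes a steeper fit, $\tau_0\propto D^{-1.6}$, between 0.3 and 3 cm²/s. Taken at face value, this slope violates Eq. (22). Within the short-range class, it would require the noise to change with disorder, with some component stronger in the *cleaner* samples.

Several special cases were known. For a uniform monochromatic field, the theory of Altshuler, Aronov and Khmelnitsky [7,10] gives $\alpha=1/5$ at low frequency, $1/3$ at the most effective frequency, and 1 at high frequency. The last is the precursor of Eq. (15). Propagating waves [11], static modulated magnetic fields [12] and Gaussian gauge fields [13] have also been treated. Equation (18) has the second-cumulant form usual in such calculations, and a similar distinction between frozen and fluctuating scatterers is known for impurity spins [14]. The new results are the comparisons (3) and (19), the alternative that follows from Eq. (14), and the validity of Eq. (15) for non-Gaussian noise of any range. In the proof of (I), the idea of comparing differently damped evolutions through their dissipation comes from the theory of damped equations [15]. The use of auxiliary times in Eq. (13) resembles self-correction in linearity testing [16].

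Our conclusions hold in the diffusion approximation and at leading order in $1/k_Fl$, which is marginal for the dirtiest samples of Ref. [3]. Quantum degrees of freedom enter only through the rate $\gamma$. The results therefore do not decide between the models of Refs. [5,6], which involve quantum baths and, in Ref. [6], noise that changes with the sample. We have not identified the microscopic source of dephasing in these alloys, nor explained why its length scale is similar in different materials. Statement (II) does show that the exponent 1 is not by itself evidence of an intrinsic origin.

In conclusion, no fixed stationary environment of the kind considered here can make the dephasing time vary asymptotically faster than $D^{\pm1}$. The law $\tau_0\sim1/D$ holds in the dirty limit whenever the dephasing length does not vanish there. An exponent slightly above 1 can result from the crossover between fluctuating and frozen magnetic noise, and for short-range noise its size is limited by Eq. (22).

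---

[1] P. Mohanty, E. M. Q. Jariwala, and R. A. Webb, Phys. Rev. Lett. **78**, 3366 (1997).

[2] F. Pierre *et al.*, Phys. Rev. B **68**, 085413 (2003).

[3] J. J. Lin and L. Y. Kao, cond-mat/0007417; J. Phys.: Condens. Matter **13**, L119 (2001).

[4] J. J. Lin, T. C. Lee, and S. W. Wang, Physica E **40**, 25 (2007).

[5] V. V. Afonin, J. Bergli, Y. M. Galperin, V. L. Gurevich, and V. I. Kozub, Phys. Rev. B **66**, 165326 (2002); Y. M. Galperin, V. I. Kozub, and V. M. Vinokur, Phys. Rev. B **69**, 073102 (2004).

[6] D. S. Golubev and A. D. Zaikin, arXiv:0807.3227; D. S. Golubev, A. G. Semenov, and A. D. Zaikin, arXiv:1011.4409.

[7] B. L. Altshuler, A. G. Aronov, and D. E. Khmelnitsky, Solid State Commun. **39**, 619 (1981); J. Phys. C **15**, 7367 (1982).

[8] S. Chakravarty and A. Schmid, Phys. Rep. **140**, 193 (1986).

[9] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

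[10] B. L. Altshuler, M. E. Gershenson, and I. L. Aleiner, cond-mat/9803125.

[11] A. Völker and P. Kopietz, cond-mat/9906320.

[12] A. S. Mel'nikov, S. V. Mironov, and S. V. Sharov, arXiv:0911.2083.

[13] A. G. Aronov and P. Wölfle, Phys. Rev. Lett. **72**, 2239 (1994); T. Ludwig, I. V. Gornyi, A. D. Mirlin, and P. Wölfle, arXiv:0804.2215.

[14] M. G. Vavilov and L. I. Glazman, Phys. Rev. B **67**, 115310 (2003).

[15] A. Haraux, Portugal. Math. **46**, 245 (1989). For a recent treatment, see *A Toolbox for Quantitative Rate Comparisons of the Long- and Short-Time Decay of Degenerately Dissipative Systems*, arXiv:2612.15865.

[16] M. Blum, M. Luby, and R. Rubinfeld, J. Comput. Syst. Sci. **47**, 549 (1993).
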